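\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Eq}{\operatorname{Eq}}

\title[Central extensions and normality of commutators]{Central extensions relative to $n$-nilpotent objects via normality of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gran, Gray and Volpe: in an algebraically
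coherent semi-abelian category, an extension $f \colon A \to B$ with kernel $K$ is
central relative to the $n$-nilpotent objects if and only if the $n$-fold iterated
Huq commutator $[A,[A,\dots,[A,K]\dots]]$ is zero. The proof is a single induction
on $n$. It uses neither the Three Subobjects Lemma, nor the Smith is Huq condition,
nor higher-order commutators. Algebraic coherence serves only to show that the
Higgins commutator of two normal subobjects is normal, so the theorem holds in
every semi-abelian category with this strictly weaker property.
\end{abstract}

\maketitle

\section{Introduction}

The Galois theory of Janelidze and Kelly~\cite{JK} attaches a class of central
extensions to each Birkhoff subcategory of a semi-abelian category $\C$. These
extensions are defined through the reflector, and one would like to recognize them
by a condition on their kernel. For the subcategory of abelian objects, the
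condition on an extension $f \colon A \to B$ with kernel $K$ is the familiar
equality $[A,K]=0$.

For the subcategory $\Nil_n(\C)$ of $n$-nilpotent objects, the question was
answered for groups by Everaert and Gran~\cite{EG}. Recently Gran, Gray and
Volpe~\cite[Theorems~4.1 and~5.2]{GGV} proved that, whenever $\C$ is algebraically
coherent, $f$ is central relative to $\Nil_n(\C)$ if and only if
\[
  \underbrace{[A,[A,\dots,[A}_{n},K]\dots]] \;=\; 0 .
\]
Their proof draws on three consequences of algebraic coherence: the Three
Subobjects Lemma, the \emph{Smith is Huq} condition (SH), and the distributivity of
the Huq commutator over joins. The first two yield a centralizing double
equivalence relation, and hence a quotient of the kernel pair $\Eq(f)$. Three
inductive commutator estimates then show that this quotient is $n$-nilpotent.
A second route combines their characterization by higher-order Higgins commutators
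\cite[Theorem~6.3]{GGV} with the theorem of Simeu and Van der Linden~\cite{SVdL}
which decomposes such commutators into binary ones. There the main work lies in the
decomposition, a higher-order form of the Three Subobjects Lemma.

In this paper we give a proof that needs none of these tools. It relies on the
condition (NH) of~\cite{Cig,NH}, which asks that the Higgins commutator of two
normal subobjects be normal. This is a known consequence of algebraic coherence,
and we include a short derivation from the definition (Lemma~\ref{lem:NH}).

As in the proof of \cite[Theorem~6.1]{GGV}, the goal is to show that the relevant
term of the lower central series of $R=\Eq(f)$ lies in the diagonal $D$. The
obstacle is that $D$ need not be normal in $R$. The new step is to enlarge $D$ to a
normal subobject $N$ which is an extension of $D$ by $[A,K]$ only. The induction
hypothesis applies to $N$, and identifies a term of the lower central series of $D$
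with the corresponding term for $N$. By (NH) this term is normal in $R$, and
factoring it out completes the induction (Proposition~\ref{prop:split}).

The resulting Theorem~\ref{thm:main} covers all algebraically coherent semi-abelian
categories, and thus groups, Lie algebras, crossed modules, cocommutative Hopf
algebras over a field and categories of interest. In the last section we show by
examples that it covers further categories, and that (NH) cannot simply be omitted.

\section{Preliminaries}

\subsection{Semi-abelian and algebraically coherent categories}

Throughout, $\C$ is a \emph{semi-abelian} category~\cite{JMT}: it is pointed and
Barr-exact, has binary coproducts, and satisfies the Split Short Five Lemma. Such a
category is finitely cocomplete, and a morphism in it is a monomorphism exactly
when its kernel is zero.

We write $g(X)$ and $g^{-1}(Y)$ for direct and inverse images of subobjects. As in
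any regular category, direct images preserve joins, and $g(g^{-1}(Y))=Y$ whenever
$Y$ is contained in the image of $g$. We also use two standard properties of a
regular epimorphism $g \colon A \to B$ in $\C$ (see~\cite{JMT,BB}):
\begin{itemize}
\item[(S1)] if $X$ is normal in $A$, then $g(X)$ is normal in $B$;
\item[(S2)] $g^{-1}(g(X)) = X \vee \Ker(g)$ for every subobject $X$ of $A$.
\end{itemize}

Let $\Pt_A(\C)$ be the category of \emph{points} over $A$, whose objects are the
split epimorphisms onto $A$ with a specified section.

\begin{definition}[\cite{ACC}]
The category $\C$ is \emph{algebraically coherent} if each pullback functor
$\Pt_A(\C) \to \Pt_{A'}(\C)$, induced by a morphism $A' \to A$, preserves jointly
strongly epimorphic pairs.
\end{definition}

We only need the case $A'=0$, where the functor sends a point to its kernel.

\subsection{The Huq and Higgins commutators}

Two morphisms $x \colon X \to A$ and $y \colon Y \to A$ \emph{cooperate} if there is
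a morphism $\varphi \colon X \times Y \to A$ with $\varphi\langle 1,0\rangle = x$ and
$\varphi\langle 0,1\rangle = y$. When $x$ and $y$ are subobjects, their \emph{Huq
commutator}~\cite{Huq} is the least normal subobject of $A$ modulo which they
cooperate.

\begin{definition}[\cite{Hig,MM}]
Let $X \diamond Y$ be the kernel of the canonical morphism $X+Y \to X \times Y$.
The \emph{Higgins commutator} $[X,Y]$ of subobjects $x \colon X \to A$ and
$y \colon Y \to A$ is the image of $X \diamond Y$ under $(x\ y) \colon X+Y \to A$.
\end{definition}

From here on, brackets denote Higgins commutators. They have the following basic
properties in every semi-abelian category:
\begin{itemize}
\item[(C1)] $[X,Y]$ is symmetric and monotone in $X$ and $Y$, and it may be
computed in any subobject of $A$ containing both;
\item[(C2)] $g([X,Y]) = [g(X),g(Y)]$ for every morphism $g$ with domain $A$;
\item[(C3)] $X$ is normal in $A$ if and only if $[A,X] \leq X$;
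\item[(C4)] the Huq commutator of $X$ and $Y$ is the normal closure of $[X,Y]$
in~$A$.
\end{itemize}
For (C1) and (C2) see \cite[Proposition~2.21]{HVdL} and \cite[Lemma~1.5]{NH}; note
that (C1) reduces (C2) to the case of a regular epimorphism. Properties (C3) and
(C4) are Theorem~6.3 and Proposition~5.7 of~\cite{MM}.

We put
\[
  \gamma^0_X(Y) = Y, \qquad \gamma^{n+1}_X(Y) = [X,\gamma^n_X(Y)], \qquad
  \gamma^n(X) = \gamma^n_X(X).
\]
These iterated commutators are again monotone, independent of the ambient object
and preserved by direct images. In particular $\gamma^n(X) \leq X$.

If $K$ is normal in $A$, then $[A,K] \leq K$. Hence $[A,[A,K]] \leq [A,K]$, so that
$[A,K]$ is normal in $A$ by (C3), and equals the Huq commutator by (C4). Therefore
\emph{$\gamma^n_A(K)$ is normal in $A$, is contained in $K$, and coincides with the
iterated Huq commutator considered in~\cite{GGV}}.

\subsection{The condition (NH)}

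\begin{definition}[\cite{Cig,NH}]
The category $\C$ satisfies (NH) if $[X,Y]$ is normal in $A$ for all normal
subobjects $X$ and $Y$ of any object $A$.
\end{definition}

The next lemma is part of \cite[Theorem~6.18]{ACC}. The proof below follows the
idea, found in that paper, that the kernel functor preserves Higgins commutators.
It is our only use of algebraic coherence.

\begin{lemma}\label{lem:NH}
An algebraically coherent semi-abelian category satisfies \textup{(NH)}.
\end{lemma}

\begin{proof}
Let $x \colon X \to A$ and $y \colon Y \to A$ be normal subobjects, and let $S$ and
$T$ be the kernel pairs of $A \to A/X$ and $A \to A/Y$. The first projections and
the diagonals make $S$ and $T$ into points over $A$, with kernels
$\langle 0,x\rangle \colon X \to S$ and $\langle 0,y\rangle \colon Y \to T$. Their
coproduct $P$ in $\Pt_A(\C)$ is the pushout of the two diagonals. We obtain a
commutative diagram
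\[
\begin{tikzcd}[column sep=large]
 & X+Y \arrow[ld, "{(x\ y)}"'] \arrow[d, "e"] \arrow[r] & X \times Y \arrow[d, tail] \\
A & P \arrow[l, "u"] \arrow[r, "c"'] & S \times_A T
\end{tikzcd}
\]
where the vertical arrows are induced by the two kernels, $c$ is the canonical
morphism from the coproduct to the product in $\Pt_A(\C)$, and $u$ is the split
epimorphism induced by the second projections of $S$ and $T$.

Coproduct injections are jointly strongly epimorphic. By algebraic coherence, the
image of $e$ is therefore the whole kernel of the point $P$. This kernel contains
$\Ker(c)$, since $c$ is a morphism of points. Hence
$\Ker(c) = e(\Ker(ce)) = e(X \diamond Y)$, and $[X,Y] = u(\Ker(c))$ is normal in $A$
by (S1).
\end{proof}

\section{Central extensions and Galois theory}

An object $A$ is \emph{$n$-nilpotent} if $\gamma^n(A)=0$. The $n$-nilpotent objects
form a full subcategory $\Nil_n(\C)$, which by (C1) and (C2) is closed under
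subobjects and regular quotients, and is reflective with unit
$\eta_A \colon A \to A/\gamma^n(A)$. It is thus a Birkhoff subcategory. An
\emph{extension} is a regular epimorphism.

\begin{definition}[\cite{JK}]
Relative to $\Nil_n(\C)$, an extension $p \colon R \to A$ is \emph{trivial} if the
square
\[
\begin{tikzcd}[column sep=large]
R \arrow[r, "\eta_R"] \arrow[d, "p"'] & R/\gamma^n(R) \arrow[d] \\
A \arrow[r, "\eta_A"'] & A/\gamma^n(A)
\end{tikzcd}
\]
is a pullback. An extension is \emph{central} if its pullback along some extension
is trivial.
\end{definition}

We need two facts from~\cite{JK}, valid for every Birkhoff subcategory of a
semi-abelian category. First, an extension $f \colon A \to B$ is central if and only
if the first projection $f_1 \colon \Eq(f) \to A$ of its kernel pair is trivial.
Second, in the square above the comparison morphism from $R$ to the pullback is
always a regular epimorphism. It is therefore an isomorphism exactly when its kernel
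$\Ker(p) \wedge \gamma^n(R)$ is zero. Together these give
\begin{equation}\label{eq:central}
  f \text{ is central relative to } \Nil_n(\C)
  \quad\Longleftrightarrow\quad
  \Ker(f_1) \wedge \gamma^n(\Eq(f)) = 0 .
\end{equation}

\section{The characterization}

\begin{theorem}\label{thm:main}
Let $\C$ be a semi-abelian category which is algebraically coherent or, more
generally, satisfies \textup{(NH)}, and let $n \geq 1$. An extension
$f \colon A \to B$ with kernel $K$ is central relative to $\Nil_n(\C)$ if and only if
\[
  \gamma^n_A(K) \;=\; 0 ,
\]
that is, if and only if $\gamma^{n-1}_A(K)$ is a central subobject of $A$.
\end{theorem}

We first establish two results on split epimorphisms. In both, $p \colon R \to A$
is a split epimorphism with section $s$, and we write
\[
  L = \Ker(p), \qquad D = s(A).
\]
If $q \colon R \to R/Z$ is the quotient by a normal subobject $Z$ contained in $L$,
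then $p$ factors as $\bar p q$. The \emph{induced split epimorphism} $\bar p$ has
section $qs$ and kernel $q(q^{-1}(\Ker(\bar p))) = q(L)$.

\begin{lemma}\label{lem:N}
There is a normal subobject $N$ of $R$ such that $D \leq N$ and $N \wedge L = [R,L]$.
\end{lemma}

\begin{proof}
Let $q \colon R \to R/[R,L]$ be the quotient. Since $[q(R),q(L)]=0$, the inclusion
of $q(L)$ cooperates with $qs$, by means of some
$\varphi \colon q(L) \times A \to R/[R,L]$. This is a morphism of points from the
projection $\pi_2$ to $\bar p$, and it is the identity on kernels. By the Split
Short Five Lemma it is an isomorphism. Now
$\rho = \pi_1 \varphi^{-1} q \colon R \to q(L)$ satisfies $\rho s = 0$, and its
restriction to $L$ is the quotient $L \to q(L)$, whose kernel is $[R,L]$. Take
$N = \Ker(\rho)$.
\end{proof}

\begin{proposition}\label{prop:split}
Assume \textup{(NH)}, and let $n \geq 0$. If $\gamma^n_R(L)=0$, then
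$\gamma^n(R) = \gamma^n(D)$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all split epimorphisms at once. If $n=0$, then
$L=0$, so $p$ is an isomorphism and $R=D$. Assume the statement for $n$, suppose
that $\gamma^{n+1}_R(L)=0$, and put
\[
  M = \gamma^n(D), \qquad Z = \gamma^n_R(L).
\]
Thus $Z$ is normal in $R$, with $Z \leq L$ and $[R,Z]=0$. We apply the induction
hypothesis to a subobject and to a quotient of $R$.

Let $N$ be as in Lemma~\ref{lem:N}. The restriction of $p$ to $N$ is split by $s$,
and its kernel $[R,L]$ satisfies $\gamma^n_N([R,L]) \leq \gamma^{n+1}_R(L) = 0$.
Hence $M = \gamma^n(N)$. As $N$ is normal in $R$, applying (NH) $n$ times shows that
\emph{$M$ is normal in $R$}.

Let $q \colon R \to R/Z$ be the quotient. The kernel $q(L)$ of the induced split
epimorphism satisfies $\gamma^n_{q(R)}(q(L)) = q(Z) = 0$. Hence
$\gamma^n(q(R)) = \gamma^n(q(D))$, that is, $q(\gamma^n(R)) = q(M)$. By (S2),
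\[
  \gamma^n(R) \;\leq\; M \vee Z .
\]

For the quotient $r \colon R \to R/M$ we now have $r(\gamma^n(R)) \leq r(Z)$, and so
\[
  r(\gamma^{n+1}(R)) \;\leq\; [r(R),r(Z)] \;=\; r([R,Z]) \;=\; 0 .
\]
Thus $\gamma^{n+1}(R) \leq M \leq D$. Since $sp$ has image $D$ and restricts to the
identity on $D$, we conclude that
$\gamma^{n+1}(R) = sp(\gamma^{n+1}(R)) = \gamma^{n+1}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:NH}, the condition (NH) holds in either case. Let $R = \Eq(f)$,
with projections $f_1$ and $f_2$, let $L = \Ker(f_1)$, and let $D$ be the diagonal,
so that $L \wedge D = 0$. The split epimorphism $f_2$ maps $L$ isomorphically onto
$K$. By (C2) it then maps $\gamma^n_R(L) \leq L$ isomorphically onto
$\gamma^n_A(K)$. In view of~\eqref{eq:central}, we have to show that
\[
  \gamma^n_R(L) = 0 \quad\Longleftrightarrow\quad L \wedge \gamma^n(R) = 0 .
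\]
If $\gamma^n_R(L)=0$, then Proposition~\ref{prop:split}, applied to $f_1$, gives
$\gamma^n(R) \leq D$, whence $L \wedge \gamma^n(R) = 0$. The converse follows from
$\gamma^n_R(L) \leq L \wedge \gamma^n(R)$.
\end{proof}

\begin{remark}
For groups, Proposition~\ref{prop:split} is a case of the known formula
$\gamma^n(R) = \gamma^n_R(L) \rtimes \gamma^n(D)$; see Darn\'e
\cite[Proposition~3.4]{Dar}, and also Guaschi and Pereiro~\cite{GP}. It also follows
from the classical fact that the $n$-th centre is the marginal subgroup, in the
sense of P.~Hall~\cite{Hall}, for the variety of $n$-nilpotent groups. Our passage
to $N$ was suggested by a standard observation from that theory: an automorphism
which is trivial modulo the marginal subgroup fixes the verbal subgroup pointwise.
The normality of $\gamma^n(N)$ in $R$ reflects the fact that, under (NH),
commutators of characteristic subobjects are characteristic \cite[Section~3]{NH}.
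\end{remark}

\section{The characterization without algebraic coherence}

The two categories below are those used in \cite[Section~5]{NH} to prove that (NH)
and (SH) are independent.

\begin{example}
Let $\C$ be the variety of abelian groups with a symmetric triadditive operation $t$
such that $t(t(x,y,z),u,v) = t(t(x,u,v),y,z)$. It satisfies (NH) but not
(SH)~\cite{NH}, so it is not algebraically coherent \cite[Theorem~6.18]{ACC}.
Theorem~\ref{thm:main} applies to it, whereas \cite[Theorem~5.2]{GGV} does not.

The results of \cite[Section~6]{GGV} define nilpotency by higher-order Higgins
commutators, and in this variety they concern a different subcategory. Indeed, let
$X = \mathbb{Z}a \oplus \mathbb{Z}b$, with $t(a,a,a)=b$ and $t$ zero on all other
triples of generators. Then $\gamma^1(X) = \mathbb{Z}b$ and $\gamma^2(X)=0$, while
the ternary Higgins commutator $[X,X,X]$ contains $t(a,a,a) \neq 0$.
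\end{example}

\begin{example}
The variety of non-associative rings satisfies (SH) but not (NH)~\cite{NH}, and the
characterization fails in it for $n=2$. Let $A$ be the free abelian group on $a$,
$b$, $k$, $z$, with $aa=b$, $kb=z$ and all other products of generators zero. Let
$f$ be the quotient by the ideal $K = \mathbb{Z}k \oplus \mathbb{Z}z$. Then
$[A,K] = \mathbb{Z}z$ and $\gamma^2_A(K)=0$. However,
\[
  (0,z) \;=\; (0,k)\bigl((a,a)(a,a)\bigr)
\]
is a non-zero element of $\Ker(f_1) \wedge \gamma^2(\Eq(f))$.
By~\eqref{eq:central}, the extension $f$ is not central relative to the
$2$-nilpotent objects.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and
semi-abelian categories}, Math. Appl. 566, Kluwer, 2004.

\bibitem{Cig} A.~S.~Cigoli, \emph{Centrality via internal actions and action
accessibility via centralizers}, Ph.D. thesis, Universit\`a degli Studi di Milano,
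2009.

\bibitem{ACC} A.~S.~Cigoli, J.~R.~A.~Gray and T.~Van der Linden, \emph{Algebraically
coherent categories}, Theory Appl. Categ. 30 (2015), 1864--1905.

\bibitem{NH} A.~S.~Cigoli, J.~R.~A.~Gray and T.~Van der Linden, \emph{On the
normality of Higgins commutators}, J. Pure Appl. Algebra 219 (2015), 897--912.

\bibitem{Dar} J.~Darn\'e, \emph{On the Andreadakis problem for subgroups of $IA_n$},
arXiv:1809.07632.

\bibitem{EG} T.~Everaert and M.~Gran, \emph{Relative commutator associated with
varieties of $n$-nilpotent and of $n$-solvable groups}, Arch. Math. (Brno) 42
(2006), 387--396.

\bibitem{GGV} M.~Gran, J.~R.~A.~Gray and V.~Volpe, \emph{A characterization of
central extensions relative to $n$-nilpotent objects}, arXiv:2610.17389.

\bibitem{GP} J.~Guaschi and C.~de Miranda e Pereiro, \emph{The lower central and
derived series of the braid groups of compact surfaces}, arXiv:1802.07636.

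\bibitem{Hall} P.~Hall, \emph{Verbal and marginal subgroups}, J. Reine Angew. Math.
182 (1940), 156--157.

\bibitem{HVdL} M.~Hartl and T.~Van der Linden, \emph{The ternary commutator
obstruction for internal crossed modules}, Adv. Math. 232 (2013), 571--607.

\bibitem{Hig} P.~J.~Higgins, \emph{Groups with multiple operators}, Proc. London
Math. Soc. (3) 6 (1956), 366--416.

\bibitem{Huq} S.~A.~Huq, \emph{Commutator, nilpotency and solvability in
categories}, Quart. J. Math. Oxford (2) 19 (1968), 363--389.

\bibitem{JK} G.~Janelidze and G.~M.~Kelly, \emph{Galois theory and a general notion
of central extension}, J. Pure Appl. Algebra 97 (1994), 135--161.

\bibitem{JMT} G.~Janelidze, L.~M\'arki and W.~Tholen, \emph{Semi-abelian
categories}, J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{MM} S.~Mantovani and G.~Metere, \emph{Normalities and commutators},
J. Algebra 324 (2010), 2568--2588.

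\bibitem{SVdL} C.~S.~Simeu and T.~Van der Linden, \emph{On the ``three subobjects
lemma'' and its higher-order generalisations}, arXiv:1904.00161.

\end{thebibliography}

\end{document}
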